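\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IU}{\mathbb{U}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\ab}{\mathrm{ab}}

\newtheorem{mainth}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Countable nilpotent groups of class two]{The coarse classification of countable nilpotent groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}

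\begin{abstract}
We classify all countable nilpotent groups of class at most two up to coarse equivalence. Two such groups are coarsely equivalent if and only if both or neither are finitely generated and some isomorphism of their real Malcev algebras identifies the groups modulo a narrow ideal, that is, an ideal $\kk$ with $[x,\kk]$ finite-dimensional for every $x$. For abelian groups and for finitely generated groups one may take $\kk$ to be the whole algebra. In general one may not: coarse geometry remembers arithmetic. For example, the free nilpotent group of infinite rank and class $s\ge2$ is not coarsely equivalent to its rational Malcev completion. Our condition is sufficient in every nilpotency class, and in every class the graded real Malcev algebra is a coarse invariant.
\end{abstract}

\maketitle

\section*{Introduction and main results}

Up to coarse equivalence, a countable group carries exactly one proper left-invariant metric \cite{Smith}. One can therefore ask which countable groups are coarsely equivalent. For finitely generated groups this is the problem of quasi-isometric classification.

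For abelian groups the answer is due to Banakh, Higes and Zarichnyi \cite{BHZ}: the only invariants are the torsion-free rank and finite generation. They extended this to groups whose finitely generated subgroups are finite-by-abelian, and the bijective classification was carried out in \cite{BCRZ}. No arithmetic survives in these results. For instance, the direct sums $\IZ^\infty$ and $\IQ^\infty$ are coarsely equivalent.

The next case is that of nilpotent groups. For finitely generated ones, Pansu \cite{Pansu} proved that the graded algebra associated with the real Malcev algebra is a quasi-isometry invariant, and this settles class two. Cohomological invariants were found by Shalom \cite{Shalom} and Sauer \cite{Sauer}, and have recently been refined in \cite{MST} and \cite{Burago}. Here too arithmetic is invisible, since lattices in the same nilpotent Lie group are quasi-isometric. We know of no earlier classification covering the infinitely generated nilpotent groups whose commutator subgroup is not a torsion group.

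In this paper we give such a classification in class two, and show that it does involve arithmetic. Let $G$ be a countable nilpotent group and $\bar G$ its quotient by the torsion subgroup. Let $\g_\IQ$ be the rational Malcev algebra of $\bar G$ and $\g=\g_\IQ\otimes\IR$ the \emph{real Malcev algebra}. We regard $\g$ as a group under the Baker--Campbell--Hausdorff product, and $\bar G$ as a subgroup of it. For a second group $H$ we write $\bar H\subset\h$.

An ideal $\kk$ of a Lie algebra will be called \emph{narrow} if $[x,\kk]$ is finite-dimensional for every element $x$ of the algebra. We say that $G$ and $H$ \emph{agree modulo a narrow ideal} if there are an isomorphism $A:\g\to\h$ and a narrow ideal $\kk\subset\h$ such that $A(\bar G)$ and $\bar H$ have the same image in $\h/\kk$.

Our main result is the following.

\begin{mainth}\label{t1}
Let $G$ and $H$ be countable nilpotent groups, and let $G$ have class at most two. The following conditions are equivalent:
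\begin{enumerate}
\item $G$ and $H$ are coarsely equivalent;
\item both or neither of $G,H$ are finitely generated, and they agree modulo a narrow ideal.
\end{enumerate}
\end{mainth}

If $\g$ itself is narrow, only the real algebra matters. This happens for abelian groups, for groups whose commutator subgroup has finite rank, and for direct sums of finitely generated groups of class two.

\begin{maincor}\label{c1}
In Theorem~\ref{t1} assume that $[x,\g]$ is finite-dimensional for all $x\in\g$. Then $G$ and $H$ are coarsely equivalent if and only if $\g\cong\h$ and both or neither of them are finitely generated.
\end{maincor}

Otherwise even the rational algebra need not determine the coarse type. For a torsion-free abelian group $M$ let $\He(M)=(M\oplus M)\rtimes\IZ$, where the generator of $\IZ$ acts by $(y,z)\mapsto(y,z+y)$. Thus $\He(\IZ)$ is the discrete Heisenberg group. All the groups in the next corollary have the same rational Malcev algebra.

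\begin{maincor}\label{c2}
Let $M,M'$ be countable torsion-free abelian groups of infinite rank. Then $\He(M)$ and $\He(M')$ are coarsely equivalent if and only if $M/M_0\cong M'/M_0'$ for some pure subgroups $M_0\subset M$ and $M_0'\subset M'$ of the same finite rank.
\end{maincor}

Countable abelian groups fall into countably many coarse types. In class two the classification is at least as complicated, in the sense of \cite{FS}, as the isomorphism problem for arbitrary countable structures.

\begin{maincor}\label{c3}
There is a Borel assignment of a torsion-free nilpotent group of class two to each graph on $\IN$, under which two graphs are isomorphic if and only if their groups are coarsely equivalent.
\end{maincor}

We deduce Theorem~\ref{t1} from two results that hold in every nilpotency class.

\begin{mainth}\label{t2}
Two countable nilpotent groups that agree modulo a narrow ideal are coarsely equivalent, provided both or neither of them are finitely generated.
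\end{mainth}

Let $\g^j$ be the lower central series of $\g$. Put $\gr_j\g=\g^j/\g^{j+1}$ and $\gr\g=\bigoplus_j\gr_j\g$, and let $G_\ab$ be the image of $G$ in $\gr_1\g$.

\begin{mainth}\label{t3}
If countable nilpotent groups $G,H$ are coarsely equivalent, then there is an isomorphism of graded Lie algebras $A:\gr\g\to\gr\h$. In particular, $\g$ and $\h$ have the same class $s$. If $s\ge2$, then $A$ can be chosen so that
$$A(G_\ab)+C=H_\ab+C$$
for a subspace $C\subset\gr_1\h$ such that $[C,y]$ is finite-dimensional for every $y\in\gr_{s-1}\h$.
\end{mainth}

For a subring $R\subset\IQ$ let $F_s(R)$ be the group generated by the elements $rx_i$, $r\in R$, in the free nilpotent rational Lie algebra of class $s$ on generators $x_1,x_2,\dots$. Then $F_s(\IZ)$ is the free nilpotent group of infinite rank, and $F_s(\IQ)$ is its Malcev completion.

\begin{maincor}\label{c4}
For $s\ge2$ the groups $F_s(R)$ and $F_s(R')$ are coarsely equivalent only if $R=R'$.
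\end{maincor}

In class three and higher the conditions in Theorems~\ref{t2} and \ref{t3} do not coincide, and we do not close the gap. For finitely generated groups, the necessity of the condition in Theorem~\ref{t2} is the well-known conjecture that quasi-isometric nilpotent groups have isomorphic real Malcev algebras. We prove nothing new about that conjecture. A proof of it is announced in \cite{Das}, and we do not use that work.

Several of our tools are adapted from earlier work. Section~\ref{s2} is a fibred version of the tower technique of Banakh and Zarichnyi \cite{BZ}. The expansions in Section~\ref{s3} are modelled on the selection theorem of \cite{BHZ}. Section~\ref{s4}, where Theorem~\ref{t2} is proved, uses an infinite-dimensional form of Meyer's cut-and-project construction \cite{Meyer}. Section~\ref{s5} uses the space of normalized translates, as in \cite{Shalom}, and adapts to infinitely generated groups the ergodic form of Pansu's theorem due to Austin \cite{Austin} and Cantrell \cite{Cantrell}. The proof of Theorem~\ref{t3} is completed in Section~\ref{s6} by comparing the rates at which cosets diverge, in the spirit of \cite{FM} and \cite{Schwartz}. Theorem~\ref{t1} and the corollaries are proved in Section~\ref{s7}, where the coding of graphs is that of Mekler \cite{Mekler}.

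\subsection*{Standard notations and conventions}
A map of metric spaces is \emph{bornologous} if for every $r$ it sends sets of diameter at most $r$ to sets of uniformly bounded diameter. A \emph{coarse equivalence} is a bornologous map that has a bornologous inverse up to bounded distance. We write $X\sim Y$ if such a map $X\to Y$ exists. Countable groups carry proper left-invariant metrics, so a map $f$ between them is bornologous if and only if the set $\{f(x)^{-1}f(xg)\}_x$ is finite for each $g$.

We put $\IU=\IQ/\IZ$. Two facts are taken from \cite{BHZ}. First, finite generation is a coarse invariant of countable groups. Second, every infinite countable abelian torsion group is coarsely equivalent to $\IU$. In particular $\IU\times\IU\sim\IU$.

An \emph{exhaustion} of a group $G$ is a sequence $1=G_0\subset G_1\subset\cdots$ of finitely generated subgroups with union $G$. A subset of a real vector space is \emph{bounded} if it is a bounded subset of a finite-dimensional subspace.

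\section{Malcev algebras and narrow ideals}\label{s1}

Subgroups of finitely generated nilpotent groups are finitely generated. Hence the torsion subgroup of a nilpotent group meets each finitely generated subgroup in a finite set. We also use the following standard facts, see \cite{Malcev} and \cite[Ch.~II]{Rag}.
\begin{enumerate}
\item[(M1)] Every element of $\g_\IQ$ has a nonzero multiple in $\bar G$. The term $\gamma_j(\bar G)$ of the lower central series spans $\g^j$.
\item[(M2)] The span of a finitely generated subgroup $K\subset\bar G$ is a subalgebra of $\g$, and $K$ is a discrete cocompact subgroup of it.
\item[(M3)] An ideal $\mathfrak e$ of a subalgebra $\kk$ is a normal subgroup of $\kk$, and $d\,\mathfrak e=d+\mathfrak e$ for $d\in\kk$.
\end{enumerate}

A subspace of $\g$ is \emph{$G$-rational} if it is spanned by elements of $\g_\IQ$, or equivalently of $\bar G$. Sums and arbitrary intersections of $G$-rational subspaces are $G$-rational. So are their preimages under $\ad x$ for $x\in\bar G$.

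\begin{lemma}\label{l1}
Let $G,H\subset\n$ be torsion-free nilpotent groups with the same real Malcev algebra $\n$, and with the same image modulo a narrow ideal $\kk$. Then $\kk$ lies in a narrow ideal that is both $G$-rational and $H$-rational.
\end{lemma}

\begin{proof}
Let $\kk_1$ be the smallest $H$-rational subspace containing $\kk$. Fix $x\in H$, and choose a finite-dimensional $H$-rational subspace $F\supset[x,\kk]$. The subspace $(\ad x)^{-1}(F\cap\kk_1)$ is $H$-rational and contains $\kk$, so it contains $\kk_1$. As $H$ spans $\n$, this shows that $\kk_1$ is a narrow ideal.

In the same way, the smallest $G$-rational subspace $\kk_2\supset\kk_1$ is a narrow ideal. It is spanned by elements of $G$. Each of them is congruent modulo $\kk_1$ to an element of $H$, which then lies in $\kk_2$. Thus $\kk_2$ is spanned by $\kk_1$ and $H\cap\kk_2$, and so it is $H$-rational.
\end{proof}

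\section{Towers over a group}\label{s2}

In this section we give a condition under which a space fibred over a group becomes a product after multiplication by $\IU$.

Let $(G_n)$ be an exhaustion of a group $G$, and let $p:P\to G$ be a bornologous map from a nonempty metric space. A \emph{tower} for $p$ is a sequence of partitions of $P$, whose members are called \emph{cells of level} $0,1,2,\dots$, with the following properties.
\begin{enumerate}
\item[(T1)] The cells of level $0$ are points. Each cell of level $n$ lies in a cell of level $n+1$, and $p$ maps it onto a left coset of $G_n$.
\item[(T2)] For every $r$ there is $n$ such that any two points at distance at most $r$ lie in one cell of level $n$.
\item[(T3)] For all $n$ and $r$ there is $R$ such that two points of a cell of level $n$ are at distance at most $R$ whenever their images are at distance at most $r$.
\end{enumerate}
Let $C$ be a cell of level $n+1$ and $c\subset p(C)$ a coset of $G_n$. The \emph{children of $C$ over $c$} are the cells of level $n$ that lie in $C$ and have image $c$. The tower has \emph{degrees in} $[a_n,b_n]$ if the number of such children always lies between the positive integers $a_n$ and $b_n$.

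\begin{lemma}\label{l2}
If $p$ has a tower with degrees in $[a_n,a_n]$, then $P\sim G\times\bigoplus_n\IZ/a_n$.
\end{lemma}

\begin{proof}
Fix $o\in P$. For every cell $C$ of level $n+1$ and every coset $c$, label the children of $C$ over $c$ bijectively by $\IZ/a_n$. Give the label $0$ to the cells containing $o$. Let $\lambda_n(x)$ be the label of the cell of level $n$ containing $x$. By (T2), $\lambda_n(x)=0$ for large $n$.

By induction on $n$, the map $(p,\lambda)$ sends each cell of level $n$ bijectively onto a left coset of $G_n\times\bigoplus_{k<n}\IZ/a_k$. The cells containing $o$ exhaust $P$, and their images exhaust $G\times\bigoplus_n\IZ/a_n$. So $(p,\lambda)$ is a bijection under which cells correspond to these cosets. It is bornologous by (T2), and its inverse is bornologous by (T3).
\end{proof}

\begin{theorem}\label{t-tower}
If $p$ has a tower with degrees in $[a_n,b_n]$ and $\prod_nb_n/a_n<\infty$, then $P\times\IU\sim G\times\IU$.
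\end{theorem}

\begin{proof}
Put
$$\theta_n=\prod_{k\ge n}b_k/a_k,\qquad I_n=\{w\in\IN:2^n\le w\le\theta_n(2^n+2)\}.$$
Let $m_n\ge2$ be a common multiple of the elements of $I_{n+1}$. The space $P'=P\times\bigoplus_n\IZ/m_n$ is coarsely equivalent to $P\times\IU$. It has a tower whose cells of level $n$ are the products of cells of $P$ with cosets of $\bigoplus_{k<n}\IZ/m_k$. In this tower a cell of level $n+1$ has $km_n$ children over a given coset, where $a_n\le k\le b_n$. We shall regroup the cells so that the degrees become constant.

A \emph{block of level $n$ and weight $w\in I_n$} is a union of $w$ cells of level $n$ that are children of one cell over one coset. Let $R$ be a block of level $n+1$ and weight $w$, and let $c\subset p(R)$ be a coset of $G_n$. Each of the $w$ cells of $R$ has $km_n$ children over $c$, where $k$ depends on the cell. Divide these children as evenly as possible into $2a_nm_n/w$ groups. The groups have size $\lfloor wk/2a_n\rfloor$ or $\lceil wk/2a_n\rceil$. Both numbers lie in $I_n$, because
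$$2^n\le \frac{wk}{2a_n}\le\theta_n(2^n+1).$$
Doing this for every $c$, we \emph{split} $R$ into blocks of level $n$, with exactly $q_n=2a_nm_n$ of them over each coset.

Fix $o\in P'$. Let $k_nm_n$ be the number of children, over $p(o)G_n$, of the cell of level $n+1$ containing $o$. Since the sets $I_n$ are finite and nonempty, K\"onig's lemma gives $w_n\in I_n$ with $w_n=\lfloor w_{n+1}k_n/2a_n\rfloor$ for all $n$. Choose a block $R_n\ni o$ of level $n$ and weight $w_n$. Then $R_n\subset R_{n+1}$, and $R_{n+1}$ can be split so that $R_n$ is one of the pieces. Split the other pieces arbitrarily, and continue down to level $0$.

As $P'=\bigcup_nR_n$, we obtain nested partitions of $P'$ into blocks of level $n$, for all $n$. A block of level $n$ is a union of cells of level $n$ and lies in a cell of level $n+1$. In particular, by (T3), the blocks of level $0$ have uniformly bounded diameter. Choose one point in each of them. These points form a subset $P''\sim P'$, on which the blocks induce a tower with degrees in $[q_n,q_n]$. By Lemma~\ref{l2},
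$$P\times\IU\sim P''\sim G\times\textstyle\bigoplus_n\IZ/q_n\sim G\times\IU.\qedhere$$
\end{proof}

\section{Splitting off a torsion factor}\label{s3}

The next two propositions reduce all our questions to groups of the form $\bar G$ or $\bar G\times\IU$.

\begin{proposition}\label{p-tors}
Let $T$ be a normal subgroup of a countable group $G$ that meets every finitely generated subgroup in a finite set. Then $G\sim G/T$ if $T$ is finite, and $G\sim(G/T)\times\IU$ otherwise.
\end{proposition}

\begin{proof}
Let $(G_n)$ be an exhaustion of $G$. The left cosets of the groups $G_n$ form a tower for the map $G\to G/T$. Here (T3) holds because $T\cap G_n$ is finite. The number of children is always $a_n=[T\cap G_{n+1}:T\cap G_n]$, so Lemma~\ref{l2} applies.
\end{proof}

Proposition~\ref{p-tors} also extends our theorems to all countable groups whose finitely generated subgroups are finite-by-nilpotent of bounded class. In such a group the torsion elements form a subgroup $T$ as above, and $G/T$ is nilpotent.

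\begin{lemma}\label{l-cent}
If a finite subset $F$ of a nilpotent group $G$ has finitely generated centralizer, then $G$ is finitely generated.
\end{lemma}

\begin{proof}
We show by induction that the terms $Z_i$ of the upper central series are finitely generated. Assume this for $Z_i$, and for $0\le j\le i$ put
$$D_j=\{g\in Z_{i+1}:[g,x]\in Z_j\text{ for all }x\in F\}.$$
The group $D_0$ centralizes $F$, so it is finitely generated. For $j\ge1$, taking commutators with the elements of $F$ gives a homomorphism $D_j\to(Z_j/Z_{j-1})^F$ with kernel $D_{j-1}$. Hence $D_i=Z_{i+1}$ is finitely generated.
\end{proof}

\begin{proposition}\label{p-abs}
If a countable nilpotent group $G$ is not finitely generated, then $G\sim G\times\IU\sim\bar G\times\IU$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l-cent} there are an exhaustion $(G_n)$ and elements $z_n\in G_{n+1}\setminus G_n$ such that $z_n$ centralizes $G_n$. Right multiplication by $z_n$ permutes the left cosets of $G_n$ in $G_{n+1}$. All its orbits have the same length, which is greater than $1$. Let $q_n$ be this length if it is finite, and let $q_n=2$ otherwise. Then there is a set $S_n\ni1$ such that the elements $x_nz_n^i$, with $x_n\in S_n$ and $0\le i<q_n$, form a left transversal of $G_n$ in $G_{n+1}$.

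Thus every $g\in G$ has a unique expansion with almost all factors trivial,
$$g=\cdots(x_1z_1^{i_1})(x_0z_0^{i_0})=x\prod_kz_k^{i_k},\qquad\text{where }x=\cdots x_1x_0.$$
Let $X\subset G$ be the set of all such products $x$. The map $g\mapsto(x,(i_k))$ is a bijection $G\to X\times\bigoplus_k\IZ/q_k$.

We have $g^{-1}g'\in G_n$ if and only if $x^{-1}x'\in G_n$ and $i_k=i_k'$ for all $k\ge n$. In that case, since the $z_k$ with $k\ge n$ centralize $G_n$, we get $g^{-1}g'=z^{-1}(x^{-1}x')z'$, where $z$ and $z'$ lie in a finite set depending only on $n$. So the bijection is a coarse equivalence. It follows that $G\sim X\times\IU\sim X\times\IU\times\IU\sim G\times\IU$. Finally, $G\times\IU\sim\bar G\times\IU$ by Proposition~\ref{p-tors}.
\end{proof}

\section{Groups that agree modulo a narrow ideal}\label{s4}

In this section we prove the following statement and deduce Theorem~\ref{t2}.

\begin{theorem}\label{t-suff}
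Let $G,H\subset\n$ be countable torsion-free nilpotent groups with the same real Malcev algebra $\n\ne0$, and with the same image modulo a narrow ideal $\kk$. Then $G\times\IU\sim H\times\IU$.
\end{theorem}

By Lemma~\ref{l1} we may assume that $\kk$ is rational for both groups. We shall pair $g\in G$ with $h\in H$ when $g^{-1}h$ lies in a suitable box $D\subset\kk$. There may be too few finite-dimensional subspaces that are rational for both groups, so we alternate between the two rational structures.

\begin{lemma}\label{l-flag}
There is a decomposition $\kk=\bigoplus_{n\ge1}W_n$ into finite-dimensional subspaces such that, with $E_n=W_1\oplus\dots\oplus W_n$,
\begin{enumerate}
\item[(E1)] $E_2=0$, and $[\kk,E_{n+2}]\subset E_n$ for all $n\ge1$;
\item[(E2)] $E_n$ is $G$-rational for odd $n$ and $H$-rational for even $n$;
\item[(E3)] each element of $\n$ commutes with all but finitely many $W_n$.
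\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the class of $\n$, and let $x_1,x_2,\dots$ span $\n$. Let $C_n$ be the centralizer in $\kk$ of the $x_i$ with $i\le n-2s$. It has finite codimension in $\kk$, since $\kk$ is narrow.

Call an increasing sequence of finite-dimensional subspaces \emph{alternating} if it satisfies (E2). Choose an alternating sequence $(F^1_n)_n$ with union $\kk$ such that $F_n^1+C_n=\kk$ for all $n$ and $F^1_n=0$ for $n\le2s$. The spaces $\kk\cap\n^j$ are rational for both groups. So for $j=1,\dots,s-1$ in turn we can choose an alternating sequence $(F^{j+1}_n)_n$ such that
$$[\kk,F^j_{n+2}]\subset F^{j+1}_n\subset\kk\cap\n^{j+1},\qquad F_n^{j+1}=0\ \text{ for }n\le2(s-j).$$
The spaces $E_n=F_n^1+\dots+F_n^s$ satisfy (E1) and (E2). Since $E_n+C_n=\kk$, there is a complement $W_{n+1}$ to $E_n$ in $E_{n+1}$ that lies in $C_n$. This gives (E3).
\end{proof}

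For $n\ge3$ choose a finitely generated subgroup $L_n$ spanning $E_n$, inside $G$ if $n$ is odd and inside $H$ if $n$ is even. By (E1), $E_n/E_{n-2}\cong W_{n-1}\oplus W_n$ is central in $\kk/E_{n-2}$. By (E2), the image $\Lambda_n$ of $L_n$ in this vector space is a lattice.

Let $D_n$ be a closed Euclidean ball in $W_n$ centred at $0$. The number of points of a translate of $\Lambda_n$ in $D_{n-1}\times D_n$ is asymptotic to the volume divided by the covolume, uniformly in the translate, as both radii tend to infinity. Each ball occurs in at most two of these products. So we can choose the radii so that:
\begin{enumerate}
\item[(D1)] every translate of $\Lambda_n$ meets $D_{n-1}\times D_n$, and the numbers of intersection points for any two translates differ by a factor of at most $1+2^{-n}$.
\end{enumerate}

Let $D\subset\kk$ be the set of finite sums $\sum d_n$ with $d_n\in D_n$. By (E3), $[B,D]$ is bounded for every bounded $B\subset\n$. By the Jacobi identity, a Lie monomial that involves a given variable is a combination of iterated brackets starting with that variable. The Baker--Campbell--Hausdorff formula therefore gives:
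\begin{enumerate}
\item[(D2)] for every bounded $B\subset\n$, the elements $d^{-1}bd$ and $d^{-1}(d+b)$, with $d\in D$ and $b\in B$, form a bounded set.
\end{enumerate}

\begin{lemma}\label{l-count}
Let $2\le n\le m$ be even. Let $K$ be a finitely generated subgroup of $H\cap E_m$ that contains $L_i$ for all even $i$ with $4\le i\le m$. Then there is an integer $\alpha\ge1$ such that, for every $d\in D+E_m$, the number of cosets of $E_n$ meeting both $dK$ and $D$ lies between $\alpha$ and $\alpha\prod_{n<i\le m}(1+2^{-i})$.
\end{lemma}

\begin{proof}
We use descending induction on $n$. For $n=m$ the number is $1$. Let $n\ge4$, and consider a coset of $E_n$ that meets both $dK$ and $D$. Its intersection with $dK$ has the form $d'(K\cap E_n)$. Modulo $E_{n-2}$ this set is a translate of the image of $K\cap E_n$, which is a lattice containing $\Lambda_n$. So it is a union of translates of $\Lambda_n$, and their number depends only on $K$ and $n$. A coset of $E_{n-2}$ inside our coset of $E_n$ meets $D$ exactly when its component in $W_{n-1}\oplus W_n$ lies in $D_{n-1}\times D_n$. Now (D1) gives the assertion for $n-2$.
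\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-suff}]
Put
$$\Gamma=\{(g,h)\in G\times H:g^{-1}h\in\kk\},\qquad e(g,h)=g^{-1}h,\qquad P=e^{-1}(D),$$
and give $P$ the metric induced from $G\times H$. By hypothesis, $\Gamma$ is a subgroup that projects onto both factors. We shall construct a tower for the projection $p:P\to G$.

An element $\eta=(u,v)\in\Gamma$ acts on $\kk$ by $d\mapsto u^{-1}dv$, and this action takes $e(y)$ to $e(y\eta)$. Let $\Gamma^n$ be the subgroup of elements that preserve every coset of $E_n$. We have $u^{-1}dv=(u^{-1}du)(u^{-1}v)$, and $u^{-1}du-d$ lies in the finite-dimensional space $[u,\kk]$. Hence $\Gamma=\bigcup_n\Gamma^n$. Moreover, $(1,v)\in\Gamma^n$ if and only if $v\in H\cap E_n$.

So we can choose even integers $2=n_0<n_1<\cdots$ and an exhaustion $(\Gamma_j)$ of $\Gamma$ with $\Gamma_j\subset\Gamma^{n_j}$, such that the group
$$K_j=\{v:(1,v)\in\Gamma_j\}\subset H\cap E_{n_j}$$
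contains $L_i$ for all even $i$ with $4\le i\le n_j$. The projections $G_j$ of the $\Gamma_j$ form an exhaustion of $G$. Define the cells of level $j$ to be the nonempty intersections of $P$ with left cosets of $\Gamma_j$. Then (T2) is clear.

If $y\in\Gamma$ and $e(y)\in D+E_{n_j}$, then Lemma~\ref{l-count} with $n=2$ gives $k\in K_j$ such that $y(1,k)\in P$. Since $\Gamma_j$ preserves the cosets of $E_{n_j}$, this has two consequences. First, $y\Gamma_j$ meets $P$ if and only if $e(y)\in D+E_{n_j}$. Second, each cell of level $j$ projects onto a coset of $G_j$, which proves (T1).

To check (T3), let $y,y\eta\in P$, where $\eta=(u,v)\in\Gamma_j$ and $u$ ranges over a finite set. The points $d=e(y)$ and $d'=u^{-1}dv$ lie in $D$ and are congruent modulo $E_{n_j}$. So $d'-d$ is bounded. By (D2), $v=(d^{-1}ud)(d^{-1}d')$ is bounded too. It lies in a fixed finitely generated subgroup of $H$, so by (M2) it ranges over a finite set.

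It remains to count the children of a cell of level $j+1$ over a coset $gG_j$. Take a point $y=(g,h)$ of the cell. The cosets of $\Gamma_j$ in $y\Gamma_{j+1}$ that lie over $gG_j$ are the sets $y(1,k)\Gamma_j$, where $k$ runs through a transversal of $K_j$ in $K_{j+1}$. Such a coset meets $P$ if and only if $e(y)k\in D+E_{n_j}$. So the number of children is the index $[K_{j+1}\cap E_{n_j}:K_j]$ times the number of cosets of $E_{n_j}$ meeting both $e(y)K_{j+1}$ and $D$. The index is finite by (M2). By Lemma~\ref{l-count}, the tower has degrees in $[a_j,b_j]$ with
$$b_j/a_j\le\prod_{n_j<i\le n_{j+1}}(1+2^{-i}).$$
Theorem~\ref{t-tower} now gives $P\times\IU\sim G\times\IU$.

Exchanging $G$ and $H$ replaces $e$ by $-e$, and $D=-D$. So the same argument, with odd indices and $n_0=1$, gives $P\times\IU\sim H\times\IU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Identify $\g$ with $\h$ by means of $A$. If $G$ and $H$ are finitely generated, then $\bar G$ and $\bar H$ are cocompact lattices in the same Lie group, and $G\sim\bar G\sim\bar H\sim H$. If neither is finitely generated, then
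$$G\sim\bar G\times\IU\sim\bar H\times\IU\sim H$$
by Proposition~\ref{p-abs} and Theorem~\ref{t-suff}. The middle equivalence is trivial if $\g=0$.
\end{proof}

\section{The derivative of a coarse equivalence}\label{s5}

We turn to Theorem~\ref{t3}. If $G\sim H$, then $\bar G\times\IU\sim\bar H\times\IU$ by Proposition~\ref{p-tors}. So in this section and the next we assume that $G=\bar G\times\IU$ and $H=\bar H\times\IU$. Elements of $G$ and $H$ are replaced by their images in $\g$ and $\h$ whenever a linear operation is applied to them.

Let $f:G\to H$ be a coarse equivalence. Let $\Omega$ be the closure, for pointwise convergence, of the set of maps $y\mapsto f(x)^{-1}f(xy)$, $x\in G$. There is a finite set $B\subset H$ containing $1$ such that:
\begin{enumerate}
\item[($\Omega$1)] for each $g\in G$ the set $\{\w(g):\w\in\Omega\}$ is finite;
\item[($\Omega$2)] for each $h\in H$ the set $\{g:\w(g)=h\text{ for some }\w\in\Omega\}$ is finite;
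\item[($\Omega$3)] $H=\w(G)B$ for every $\w\in\Omega$.
\end{enumerate}
Indeed, for the translates of $f$ these properties say that $f$ is a coarse equivalence, and they pass to the closure. The space $\Omega$ is compact and metrizable. The group $G$ acts on it on the right by homeomorphisms, according to the rule
\begin{equation}\label{cocycle}
\w(gy)=\w(g)\cdot(\w g)(y).
\end{equation}
As $G$ is amenable, there is an ergodic $G$-invariant probability measure $\mu$ on $\Omega$. Convergence in probability always refers to $\mu$.

By \eqref{cocycle} and ($\Omega$1), every $\w$ maps words of length $k$ in a finite set $S\subset G$ to words of length $k$ in a finite set that depends only on $S$. Conversely, let $h$ be a word of length $k\ge1$ in a finite set $S'\subset H$, with prefixes $h_i$, and let $h\in\w(g)B$. Choose $g_i$ with $h_i\in\w(g_i)B$, $g_0=1$ and $g_k=g$. Then $(\w g_i)(g_i^{-1}g_{i+1})\in BS'B^{-1}$. By ($\Omega$2), $g$ is a word of length $k$ in a finite set that depends only on $S'$. Hence we can choose exhaustions $(G_n)$ and $(H_n)$ alternately so that, for all $\w$,
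\begin{equation}\label{levels}
\w(G_n)\subset H_n,\qquad\text{and}\qquad \w(g)B\cap H_n\ne\emptyset\ \Longrightarrow\ g\in G_{n+1}.
\end{equation}

Let $\g_n\subset\g$ be the span of $G_n$. Choose subspaces $V_j$ with $\g^j=V_j\oplus\g^{j+1}$ such that each $\g_n$ is the sum of its intersections with the $V_j$. For instance, let $V_j$ be the sum over $n$ of complements to $(\g^{j+1}\cap\g_n)+(\g^j\cap\g_{n-1})$ in $\g^j\cap\g_n$. This identifies $\g$ with $\gr\g$ as a vector space, and each $\g_n$ is a graded subalgebra of $\gr\g$. We denote the bracket and the group law of $\gr\g$ by $[\cdot,\cdot]_\infty$ and $*$.

Let $\pi_j$ be the projection onto $V_j$, and fix a norm $|\cdot|$ on $\g$. Put
$$\delta_t(x)=\sum_jt^j\pi_j(x),\qquad\|x\|=\sum_j|\pi_j(x)|^{1/j}.$$
Then $\|\delta_tx\|=t\|x\|$, and $\delta_t^{-1}(\delta_tx\cdot\delta_ty)\to x*y$ uniformly on bounded sets as $t\to\infty$. We make the same choices in $\h$ and use the same symbols.

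In a finitely generated nilpotent group, word length is comparable, up to additive and multiplicative constants, with the analogue of $\|\cdot\|$ formed from the lower central series of its own Malcev algebra \cite{Guivarch}. For fixed $n$ and large $N$, the lower central series of $\g_N$ and of $\g$ induce the same filtration on $\g_n$. So on $G_n$ the function $\|\cdot\|$ is comparable with the word length of $G_N$, and it is dominated by the word length of $G_n$. The same is true in $H$. The above remarks on words therefore give constants $C_n$ such that, for all $\w\in\Omega$,
\begin{align}
\|\w(g)\|&\le C_n(\|g\|+1)&&\text{if }g\in G_n,\label{upper}\\
\|g\|&\le C_n(\|h\|+1)&&\text{if }h\in H_n\cap\w(g)B.\label{lower}
\end{align}

Let $t_k\to\infty$. We say that a sequence $(g_k)$ \emph{tends to $x\in\gr\g$ at scale $(t_k)$} if it lies in a single $G_n$ and $\delta_{t_k}^{-1}g_k\to x$. By (M2), at any scale, every $x\in\g_n$ is the limit of a sequence in $G_n$.

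\begin{proposition}\label{p-der}
There is a graded homomorphism $A:\gr\g\to\gr\h$ such that $\delta_{t_k}^{-1}\w(g_k)\to Ax$ in probability whenever $(g_k)$ tends to $x$ at scale $(t_k)$.
\end{proposition}

\begin{proof}
Call $x$ \emph{regular} if there is a vector $Ax$ with the stated property. Suppose that $(g_k)$ and $(g'_k)$ tend to the same point. Then $\|g_k^{-1}g_k'\|=o(t_k)$, and so $\|\w(g_k)^{-1}\w(g_k')\|=o(t_k)$ uniformly in $\w$, by \eqref{cocycle} and \eqref{upper}. Thus regularity can be checked on one sequence for each scale. By \eqref{cocycle} and the invariance of $\mu$, if $x$ and $y$ are regular, then so is $x*y$, and $A(x*y)=Ax*Ay$.

Fix $a\in G$. We claim that there is a constant vector $v\in\gr_1\h$ such that
\begin{equation}\label{lines}
\delta_m^{-1}\w(a^m)\to v\quad\text{in probability as }m\to\infty.
\end{equation}
We have $\pi_1\w(a^m)=\sum_{i<m}\pi_1(\w a^i)(a)$. By the mean ergodic theorem, $\frac1m\pi_1\w(a^m)$ converges in $L^2$ to a function $v(\w)$. For any $g\in G$, the sequences $a^mg$ and $ga^m$ both tend to $\pi_1a$ at scale $(m)$. Hence $\pi_1\w(a^m)-\pi_1(\w g)(a^m)=o(m)$. So $v$ is invariant under the whole of $G$, and it is constant by ergodicity.

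To treat the other components, note that a product $p_1*\dots*p_l$ of elements of a fixed bounded set, all with first component $v$, has $j$-th component $O(l^{j-1})$ for $j\ge2$. Indeed, in the Baker--Campbell--Hausdorff formula the brackets of weight $j$ with $j$ entries involve only $v$ and vanish, and the other brackets of weight $j$ have at most $j-1$ entries. Now fix $l$ and write $\w(a^{lm})$ as the product of the $l$ elements $(\w a^{im})(a^m)$. After rescaling by $\delta_m^{-1}$ these are bounded, by \eqref{upper}, and their first components tend to $v$ in probability. So, with probability tending to $1$, the vector $\delta_{lm}^{-1}\w(a^{lm})$ is within $O(1/l)$ of $v$. Changing the exponent by less than $l$ does not affect this. Since $l$ is arbitrary, \eqref{lines} follows.

Using the sequences $a^{\lfloor\tau t_k\rfloor}$, we see that $\tau\pi_1(a)$ is regular for all $\tau\ge0$ and $a\in G$. These points form one-parameter subgroups whose generators generate the Lie algebra $\gr\g$. So every element of $\gr\g$ is a finite product of them, and is regular. The map $A$ is a group homomorphism commuting with the dilations. By \eqref{levels} and \eqref{upper} it maps $\g_n$ to $\h_n$ with $\|Ax\|\le C_n\|x\|$. So it is continuous on each $\g_n$, and hence it is a graded homomorphism of Lie algebras.
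\end{proof}

\begin{proposition}\label{p-iso}
The homomorphism $A$ is bijective.
\end{proposition}

\begin{proof}
Applying \eqref{lower} with $h=\w(g)$ gives $\|x\|\le C_n\|Ax\|$ for $x\in\g_n$. So $A$ is injective.

Let $y\in\h_n$, and choose $h_k\in H_n$ tending to $y$ at scale $(k)$. By ($\Omega$3), \eqref{levels} and \eqref{lower}, for each $\w$ there is $g_k(\w)\in G_{n+1}$ with $h_k\in\w(g_k(\w))B$, and the points $\delta_k^{-1}g_k(\w)$ lie in a compact set $Q\subset\g_{n+1}$ independent of $k$ and $\w$.

Given $\e>0$, choose $x^1,\dots,x^r\in\g_{n+1}$ such that each $x\in Q$ satisfies $\|(-x^i)*x\|<\e$ for some $i$. Let $g_k^i\in G_{n+1}$ tend to $x^i$. By Proposition~\ref{p-der} there are $\w_k\in\Omega$ with $\delta_k^{-1}\w_k(g_k^i)\to Ax^i$ for all $i$ at once. Along a subsequence, $g_k(\w_k)$ tends to some $x\in Q$. Choose $i$ for this $x$. Then \eqref{cocycle} and \eqref{upper} give $\|(-Ax^i)*y\|\le C_{n+1}\e$. Thus $y$ lies in the closure of the finite-dimensional space $A\g_{n+1}$, and hence in that space.
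\end{proof}

\section{Arithmetic rigidity}\label{s6}

We keep the notation of Section~\ref{s5}. By Proposition~\ref{p-iso}, $\g$ and $\h$ have the same class $s$. Assume that $s\ge2$.

The derivative $A$ is a real linear map, while the values $\w(g)$ lie in $H$. The next lemma ties the two together. The cosets $\langle x\rangle$ and $g\langle x\rangle$ diverge in the central direction $[g,x]$, and the divergence of their images can be computed either from $A$ or from $\w(g)$. The two answers agree up to an error whose location depends on $x$ but not on $g$.

\begin{lemma}\label{l-arith}
Let $x\in\gamma_{s-1}(\bar G)\cap G_n$ and $g\in G$. Then for $\mu$-almost every $\w$,
$$\big[A\pi_1(g)-\pi_1\w(g),\;A\pi_{s-1}(x)\big]_\infty\in\h_n.$$
\end{lemma}

\begin{proof}
Put $y=A\pi_{s-1}(x)$. The element $z=g^{-1}x^{-1}gx$ is central in $G$, and its image in $\g$ is $[\pi_1g,\pi_{s-1}x]_\infty$. So $Az=[A\pi_1g,y]_\infty$. Apply \eqref{cocycle} to the identity $gx^m=x^mgz^m$. This gives $au'=ub\sigma$, where
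$$a=\w(g),\quad u'=(\w g)(x^m),\quad u=\w(x^m),\quad b=(\w x^m)(g),\quad\sigma=(\w x^mg)(z^m).$$
By \eqref{levels}, $u$ and $u'$ lie in $H_n$. Hence
\begin{equation}\label{key}
(u^{-1}a^{-1}u)\,b\,\sigma=u^{-1}u'\in H_n.
\end{equation}
We rescale the three factors by $t=m^{1/s}$ and let $m\to\infty$. All limits below are in probability, and all the elements involved lie in one finite-dimensional subalgebra.

The element $b$ ranges over a finite set, so $\delta_t^{-1}b\to0$. By Proposition~\ref{p-der} and the invariance of $\mu$, $\delta_t^{-1}\sigma\to Az$.

For the first factor put $r=m^{1/(s-1)}$. The sequence $x^m$ tends to $\pi_{s-1}(x)$ at scale $(r)$. So $\tilde u=\delta_r^{-1}u$ is bounded and tends to $y$. In $\h$ we have $u^{-1}a^{-1}u=-e^{-\ad u}a$, and $a$ ranges over a finite set. The $j$-th component of $e^{-\ad u}a$ is $O(r^{j-1})$, which is $o(t^j)$ for $j<s$. Its $s$-th component is
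$$r^{s-1}\,\pi_s\big(e^{-\ad_\infty\tilde u}\,\pi_1a\big)+O(r^{s-2}),$$
where $\ad_\infty$ refers to the graded bracket. Since $r^{s-1}=t^s$ and $\tilde u\to y\in\gr_{s-1}\h$, we obtain
$$\delta_t^{-1}(u^{-1}a^{-1}u)\to-[\pi_1a,y]_\infty.$$

Both nonzero limits are central, so the rescaled left side of \eqref{key} tends to $Az-[\pi_1a,y]_\infty$. The subspace $\h_n$ is closed and invariant under dilations. Therefore it contains this limit almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
The isomorphism $A$ is given by Propositions~\ref{p-der} and \ref{p-iso}. For $s\ge2$, let $C_0$ be the space of all $v\in\gr_1\h$ such that
$$[v,A\pi_{s-1}(x)]_\infty\in\h_n\qquad\text{for all }n\text{ and all }x\in\gamma_{s-1}(\bar G)\cap G_n.$$
Let $C$ be the span of $C_0$ and the finite set $\pi_1(B)$. By (M1) the vectors $A\pi_{s-1}(x)$ span $\gr_{s-1}\h$. So $[C,y]_\infty$ is finite-dimensional for every $y\in\gr_{s-1}\h$.

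Since $G$ is countable, there is a single $\w\in\Omega$ for which Lemma~\ref{l-arith} holds for all $n$, $x$ and $g$. Then $A\pi_1(g)-\pi_1\w(g)\in C_0$ for all $g\in G$. Together with ($\Omega$3), this gives
$$A(G_\ab)+C=\pi_1\w(G)+C=H_\ab+C.\qedhere$$
\end{proof}

\section{The proof of Theorem~\ref{t1} and of the corollaries}\label{s7}

\begin{proof}[Proof of Theorem~\ref{t1}]
The implication $(2)\Rightarrow(1)$ is Theorem~\ref{t2}.

Assume (1). Then both or neither of the groups are finitely generated. By Theorem~\ref{t3}, $\g$ and $\h$ have the same class $s\le2$. A Lie algebra of class at most two is isomorphic to its associated graded algebra, by an isomorphism inducing the identity on the abelianization. So Theorem~\ref{t3} provides an isomorphism $A:\g\to\h$. If $s\le1$, take $\kk=\h$. If $s=2$, let $\kk$ be the preimage of $C$ in $\h$. This is a narrow ideal, and $A(\bar G)$ and $\bar H$ have the same image in $\h/\kk=\gr_1\h/C$.
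\end{proof}

Corollary~\ref{c1} follows by taking $\kk=\h$. By Theorems~\ref{t2} and \ref{t3} it remains true in every class, provided $\g\cong\gr\g$ and $\h\cong\gr\h$.

\begin{proof}[Proof of Corollary~\ref{c2}]
Write $M_\IR=M\otimes\IR$. The algebra of $\He(M)$ is $\IR X\oplus M_\IR\oplus M_\IR$. Here the last summand is both the centre and the derived algebra, and $\ad X$ maps the middle summand isomorphically onto it. So an ideal containing the centre is narrow if and only if it is finite-dimensional modulo the centre. The same description applies to $\He(M')$, with $X'$ in place of $X$.

Suppose that the groups are coarsely equivalent, and let $A$ and $\kk$ be given by Theorem~\ref{t1}. Enlarge $\kk$ so that it contains the centre, $X'$ and $AX$. Enlarge it again, by Lemma~\ref{l1}, so that it is rational for both groups. Let $C$ be its image in the abelianization. Then $M_0=M\cap A^{-1}C$ and $M_0'=M'\cap C$ are pure subgroups of rank $\dim C-1$. The images of the two groups modulo $\kk$ are isomorphic to $M/M_0$ and $M'/M'_0$, and these images coincide.

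Conversely, suppose that $M/M_0\cong M'/M_0'$ and that $M_0,M_0'$ have the same finite rank. The isomorphism lifts to a linear isomorphism $L:M_\IR\to M'_\IR$ taking the span of $M_0$ onto the span of $M_0'$. Then $A=\mathrm{id}\oplus L\oplus L$ identifies the two groups modulo the narrow ideal spanned by $X'$, $M_0'$ and the centre. Neither group is finitely generated, so Theorem~\ref{t1} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c3}]
Given a graph, subdivide each edge once, and attach two cycles of length $5$ at each original vertex. The resulting graph $\Delta$ has no cycles of length $3$ or $4$, and all its vertices have degree at least $2$. It determines the original graph: the original vertices are those of degree greater than $2$, and two of them were adjacent exactly when they are at distance $2$ in $\Delta$.

Let $G$ be the nilpotent group of class two generated by the vertices $x_i$ of $\Delta$, subject to the relations that adjacent vertices commute. It is torsion-free, and the construction is Borel. The algebra $\g$ has a basis consisting of the $x_i$ and the brackets of the non-adjacent pairs. By Theorem~\ref{t1} it suffices to recover $\Delta$ from $\g$.

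Two vectors $v=\sum a_ix_i$ and $w=\sum b_ix_i$ of $\gr_1\g$ commute if and only if $a_ib_j=a_jb_i$ for all non-adjacent $i,j$. So the centralizer of a vertex in $\gr_1\g$ has dimension at least $3$.

Now let the support $S$ of $v$ have at least two elements, and let $w$ commute with $v$. Outside $S$, the vector $w$ is supported on the common neighbours of $S$, and there is at most one of these. On $S$, the ratio $b_i/a_i$ is constant on each component of the complement of the graph induced on $S$. There are at most two such components, since $\Delta$ has no triangles. If there are two, then $S$ contains an edge and has no common neighbour. In all cases the centralizer of $v$ has dimension at most $2$.

Hence the lines $\IR x_i$ are determined by $\g$, and two vertices are adjacent exactly when their lines commute.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c4}]
Let $G=F_s(R)$ and $H=F_s(R')$ be coarsely equivalent, and let $A$ and $C$ be given by Theorem~\ref{t3}. Commuting elements of a free Lie algebra are proportional. So for a nonzero $y\in\gr_{s-1}\h$, the kernel of $\ad y$ on $\gr_1\h$ has dimension at most one. Hence $C$ is finite-dimensional.

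Let $p$ be a prime. The image of $H_\ab=\bigoplus_iR'x_i$ in $\gr_1\h/C$ is $p$-divisible if $1/p\in R'$. Otherwise it is not, because some coordinate vanishes on $C$ and maps this image onto $R'$. The same holds for $G_\ab$, $A^{-1}C$ and $R$. The two images are isomorphic, so $R$ and $R'$ invert the same primes, and $R=R'$.
\end{proof}

\section{Some open problems}\label{s8}

We do not know whether the restriction on the class in Theorem~\ref{t1} is needed.

\begin{problem}\label{prob1}
Do any two coarsely equivalent countable nilpotent groups agree modulo a narrow ideal?
\end{problem}

This contains the conjecture on finitely generated groups mentioned in the introduction. The following part of it is trivial for finitely generated groups, and might be accessible independently.

\begin{problem}
Let $G,H$ be coarsely equivalent countable nilpotent groups. Are there narrow ideals $\kk\subset\g$ and $\kk'\subset\h$ such that $\bar G/(\bar G\cap\kk)\cong\bar H/(\bar H\cap\kk')$?
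\end{problem}

The equivalence constructed in Theorem~\ref{t-tower} need not be a bijection, since the blocks of level $0$ may have different weights.

\begin{problem}
Are coarsely equivalent countable nilpotent groups of class two and infinite torsion-free rank always bijectively coarsely equivalent?
\end{problem}

Finally, Corollary~\ref{c3} gives only a lower bound for the complexity of our classification.

\begin{problem}
Is coarse equivalence of countable nilpotent groups of class two Borel reducible to isomorphism of countable structures?
\end{problem}

\end{document}
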